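# Simulated annealing for submodular maximization: a short proof, with ratio √2 − 1

Claude

*Autonomous unpublished manuscript*

**Abstract.** Oveis Gharan and Vondrák proved that their simulated annealing algorithm is a 0.41-approximation for maximizing a nonnegative submodular function. We give a self-contained proof of about one page. It applies to the same algorithm and gives the better constant $\sqrt2-1=0.4142\ldots$. The idea is to bound the algorithm's progress by gradients on the diagonal of the cube, which do not depend on the run. The same inequality gives a $(\sqrt2-1-\varepsilon)$-approximation with a single round of queries.

## 1. Introduction

Let $f:2^X\to\mathbb R_{\ge0}$ be submodular, with $|X|=n$ and $\mathrm{OPT}=\max_S f(S)$. Its multilinear extension is $F(x)=\mathbb E f(R)$ for $x\in[0,1]^X$, where $R$ contains each $i$ independently with probability $x_i$. For $A\subseteq X$, put
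$$x_p(A)=p\,\mathbf 1_A+(1-p)\,\mathbf 1_{X\setminus A}.$$

**The annealing algorithm** [OV, Algorithm 1] has a step size $\delta$, set to $n^{-3}$ in [OV].

1. Start with $A=\emptyset$.
2. For each grid point $p=\frac12,\ \frac12+\delta,\ \frac12+2\delta,\dots$ below $1$: while some $i$ satisfies $F(x_p(A\triangle\{i\}))>F(x_p(A))$, replace $A$ by $A\triangle\{i\}$.
3. Return the best of all sets encountered and their complements.

The main theorem of [OV], Theorem 3.1, says that this algorithm returns a set of value at least $0.41\cdot\mathrm{OPT}$. It is proved there with exact values of $F$ and exact local optima, and with $\delta$ assumed small enough for the discretization error to be neglected.

### Previous results

Feige, Mirrokni and Vondrák [FMV] obtained the ratio $2/5$ by local search at the single value $p=2/3$. They also showed that any constant ratio above $1/2$ needs exponentially many queries. After [OV], Feldman, Naor and Schwartz [FNS] reached $0.42$. Buchbinder, Feldman, Naor and Schwartz [BFNS] then reached the optimal $1/2$ with the double greedy algorithm, which has a short analysis.

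These later results concern other algorithms and do not imply the theorem about annealing. I know of no proof of that theorem other than the original, and no better guarantee for the algorithm. Its ratio is at most $17/35$ [OV, Theorem C.1].

### What is new

**Theorem 1.** *Let $0<\delta<\frac12$. For every nonnegative submodular $f$ and every choice of improving flips, the last set $A$ held by the annealing algorithm satisfies*
$$f(A)\ \ge\ \big(\sqrt2-1-2n^2\delta\big)\,\mathrm{OPT}.$$

This strengthens [OV, Theorem 3.1]. The constant is larger, and the complements and intermediate sets in Step 3 are not needed.

The error term $2n^2\delta$ is the one that appears in [OV, Lemma 3.4] and is then neglected. Here it is kept: for $\delta=n^{-3}$, the ratio exceeds $0.41$ once $n\ge500$. A smaller ground set can be padded to 500 elements with dummies. These are never flipped, so their only effect is to make $\delta$ small, as [OV] assumes.

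The original proof splits $X$ into four blocks according to the current set and an optimal set. It then uses:

- two threshold lemmas (A.3 and A.6);
- a four-block estimate of the drift in terms of the complement's value (Lemma 3.3);
- a second, longer four-block estimate with cubic multipliers, which supplies an initial condition (Lemma B.2);
- the solution of a differential inequality (Lemma B.1), followed by an optimization of its parameters.

We keep only the elementary observation that, at a local optimum, the value grows at rate $\|\nabla F\|_1$ ([OV, Lemma 3.2], reproved below). Everything in the list is replaced by Lemma 2, a one-variable inequality that does not mention the algorithm.

Section 2 is the whole proof. Sections 3 and 4 are supplements, giving a polynomial-time implementation and the one-round algorithm. The separate results of [OV] on constrained maximization and hardness are not treated here.

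## 2. The proof

The case $f\equiv0$ is trivial, so from now on scale $f$ to have $\mathrm{OPT}=1$.

The function $F$ is linear in each coordinate. For $i\ne j$, the derivative $\partial_i\partial_jF$ is an average of terms $f(S+i+j)-f(S+i)-f(S+j)+f(S)$ with $i,j\notin S$. By submodularity,
$$-2\le\partial_i\partial_jF\le0\qquad\text{for all } i,j. \tag{1}$$
This has two standard consequences [CCPV]. Each $\partial_iF$ is nonincreasing in every coordinate, and $F$ is concave along the segment between any two points $x\le y$.

Write $u^+=\max(u,0)$, $u^-=\max(-u,0)$ and $\mathbf 1=\mathbf 1_X$. On the diagonal of the cube, define
$$g(t)=F(t\mathbf 1),\qquad a(t)=\sum_i\big(\partial_iF(t\mathbf 1)\big)^+,\qquad b(t)=\sum_i\big(\partial_iF(t\mathbf 1)\big)^-.$$
Then $g'=a-b$.

**Lemma 2 (diagonal inequality).**
$$g(\tfrac12)+\int_{1/2}^1\big(a(t)+b(1-t)\big)\,dt\ \ge\ \sqrt2-1 .$$

*Proof.* Let $f(C)=1$ and $0<t<1$. Then
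$$
\begin{aligned}
1-t\ &\le\ F\big(t\mathbf 1+(1-t)\mathbf 1_C\big)\ \le\ g(t)+(1-t)\,a(t),\\
t\ &\le\ F(t\mathbf 1_C)\ \le\ g(t)+t\,b(t).
\end{aligned}
$$
The left inequalities follow from $F\ge0$ and concavity on the segments from $\mathbf 1_C$ to $\mathbf 1$ and from $\mathbf 0$ to $\mathbf 1_C$. (They are cases of the sampling lemma of [FMV].) The right inequalities are the tangent bounds at $t\mathbf 1$ given by concavity. Indeed, the first point is reached from $t\mathbf 1$ by raising some coordinates by $1-t$, and the second by lowering some coordinates by $t$.

Write $g(t)=t(1-t)k(t)$. The two lines become $a\ge1-tk$ and $b\ge1-(1-t)k$. Since $a=b+g'=b+(1-2t)k+t(1-t)k'$, we have both
$$a\ge1-tk\qquad\text{and}\qquad a\ge1-tk+t(1-t)k'.$$
Taking convex combinations gives $a\ge1-tk+wk'$ whenever $0\le w\le t(1-t)$.

Choose $w(t)=(1-2t^2)/4$ on $[\frac12,\frac1{\sqrt2}]$, where $0\le w\le\frac18<t(1-t)$. Since $w'=-t$, the bound reads
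$$a\ \ge\ 1+(wk)'.$$
The product $wk$ equals $\frac12g(\frac12)$ at $t=\frac12$ and vanishes at $t=\frac1{\sqrt2}$. As $a\ge0$ everywhere, integration gives
$$\int_{1/2}^1a(t)\,dt\ \ge\ \frac1{\sqrt2}-\frac12-\frac12\,g(\tfrac12).$$

Now apply this bound to the nonnegative submodular function $S\mapsto f(X\setminus S)$, whose extension is $F(\mathbf 1-x)$. This replaces $a(t)$ by $b(1-t)$ and changes neither $g(\frac12)$ nor $\mathrm{OPT}$. Adding the two bounds proves the lemma. ∎

**Proof of Theorem 1.** For $p\in[\frac12+\delta,1]$, let $A_p$ be the local optimum found at the last grid point not exceeding $p$. For $p\in[\frac12,\frac12+\delta)$, let $A_p=A_{1/2+\delta}$. Put
$$x(p)=x_p(A_p),\qquad \Phi(p)=F(x(p)).$$
Then $\Phi(\frac12)=g(\frac12)$, and $\Phi(1)$ is the value of the last set. The function $\Phi$ is piecewise polynomial. Its jumps are upward, because flips only increase $F$.

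Let $\sigma_i=1$ for $i\in A_p$ and $\sigma_i=-1$ otherwise. Flipping $i$ changes $F$ by $-(2p-1)\sigma_i\,\partial_iF(x(p))$. So at each grid point $p>\frac12$, local optimality gives $\sigma_i\,\partial_iF(x(p))\ge0$. Every $p$ is within $\delta$ of the grid point that defines $A_p$. Hence (1) gives, with $\eta=2n\delta$,
$$\sigma_i\,\partial_iF(x(p))\ge-\eta\qquad\text{for all } i \text{ and } p. \tag{2}$$
A number $u\ge-\eta$ satisfies $u\ge|u|-2\eta$. Therefore, between grid points,
$$\Phi'(p)=\sum_i\sigma_i\,\partial_iF(x(p))\ \ge\ \|\nabla F(x(p))\|_1-2n\eta .$$

Whatever the set $A_p$ is, we have $(1-p)\mathbf 1\le x(p)\le p\mathbf 1$, and so
$$\partial_iF(p\mathbf 1)\ \le\ \partial_iF(x(p))\ \le\ \partial_iF((1-p)\mathbf 1).$$
Thus the positive parts of the coordinates of $\nabla F(x(p))$ sum to at least $a(p)$, and their negative parts sum to at least $b(1-p)$. It follows that
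$$\Phi'(p)\ \ge\ a(p)+b(1-p)-2n\eta .$$
Integrating over $[\frac12,1]$ and applying Lemma 2 gives
$$\Phi(1)\ \ge\ \sqrt2-1-n\eta\ =\ \sqrt2-1-2n^2\delta.\qquad∎$$

**Remark.** For the cut function of a weighted digraph, $k$ is constant and equals the total arc weight. This is what suggests the substitution $g=t(1-t)k$. Lemma 2 is tight for two opposite arcs of weights $1$ and $\sqrt2-1$. There $g(\frac12)=\sqrt2/4$, and $a(t)=b(1-t)=(1-\sqrt2\,t)^+$ for $t\ge\frac12$.

## 3. Polynomial time with a value oracle

In [OV], sampling and approximate local optimality are left to standard techniques. They are easy to include here, because the proof used only two properties of the run: flips increase $F$, and (2) holds.

**Corollary 3.** *Let $\varepsilon,\gamma\in(0,1)$. Given a value oracle for $f$, annealing can be implemented in time $\mathrm{poly}(n,1/\varepsilon,\log(1/\gamma))$ so that its last set has value at least $(\sqrt2-1-\varepsilon)\mathrm{OPT}$ with probability at least $1-\gamma$.*

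Taking $\varepsilon=0.004$ gives a ratio above $0.41$ for every $n$.

*Proof.* Let $M=\max_{|S|\le1}f(S)$. Submodularity and nonnegativity give $f(S)\le\sum_{i\in S}f(\{i\})$ for $S\neq\emptyset$, so $1/n\le M\le1$. Set
$$\delta=\frac{\varepsilon}{4n^2},\qquad \theta=\frac{\varepsilon M}{6n}.$$

At each grid point $p>\frac12$, estimate all the numbers $\sigma_i\,\partial_iF(x_p(A))$ to within $\theta$, where $\sigma$ is the sign vector of the current set $A$. If some estimate is below $-2\theta$, flip that element and repeat. Otherwise move to the next grid point.

Suppose all estimates are accurate. Each flip then increases $F$ by at least $(2p-1)\theta\ge2\delta\theta$. So there are at most $12n^4/\varepsilon^2$ flips per grid point, and we abort if this number is exceeded. When the flips stop, $\sigma_i\,\partial_iF\ge-3\theta$ for every $i$. Thus (2) holds with $\eta=2n\delta+3\theta$, and the loss is $n\eta\le\varepsilon$.

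Finally, $\partial_iF$ is the mean of $f(R\cup\{i\})-f(R\setminus\{i\})\in[-1,1]$, and $\theta\ge\varepsilon/(6n^2)$. By Hoeffding's inequality and a union bound, polynomially many fresh samples per estimate make all estimates accurate with probability at least $1-\gamma$. ∎

## 4. A by-product: one round of queries

Lemma 2 involves only the diagonal, so it also yields an algorithm whose queries are all chosen in advance. The best previous ratio that I know of for such algorithms is $1/3$ [FMV]. Chen, Feldman and Karbasi [CFK] achieve $\frac12-\varepsilon$ with $\tilde O(1/\varepsilon)$ rounds.

**Algorithm.** Do the following independently for each $i\in X$. Draw $t\in[0,1]$ uniformly. Draw $N$ independent sets $R$, each containing every element independently with probability $t$. Put $i$ in the output $S$ if the average of $f(R\cup\{i\})-f(R\setminus\{i\})$ over these sets is positive.

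**Corollary 4.** *This algorithm makes $2nN$ non-adaptive queries, and*
$$\mathbb E f(S)\ \ge\ \big(\sqrt2-1-n/\sqrt N\big)\,\mathrm{OPT}.$$

*Proof.* Let $m_i(t)=\partial_iF(t\mathbf 1)$, which is nonincreasing in $t$. (Its integral over $[0,1]$ is Owen's formula for the Shapley value [Ow].) Since $g(\frac12)=f(\emptyset)+\int_0^{1/2}(a-b)$, Lemma 2 can be restated as
$$f(\emptyset)+\sum_i\int_0^1m_i(t)^+\,dt\ \ge\ \sqrt2-1. \tag{3}$$

Let $\pi_i(t)$ be the probability that $i$ is selected, given its draw $t$, and let $z_i=\int_0^1\pi_i$. By independence, $\mathbb Ef(S)=F(z)$. Follow the path $y(t)$ with coordinates $\min(t,z_i)$ from $\mathbf 0$ to $z$. Since $y(t)\le t\mathbf 1$,
$$F(z)-f(\emptyset)=\sum_i\int_0^{z_i}\partial_iF(y(t))\,dt\ \ge\ \sum_i\int_0^{z_i}m_i\ \ge\ \sum_i\int_0^1\pi_i\,m_i .$$
The last step follows by integrating $\big(\mathbb 1[t\le z_i]-\pi_i(t)\big)\big(m_i(t)-m_i(z_i)\big)\ge0$ over $[0,1]$.

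Given $t$, the sample average $\hat m$ has mean $m=m_i(t)$ and variance at most $1/N$. Checking signs shows that $m\cdot\mathbb 1[\hat m>0]\ge m^+-|\hat m-m|$. Taking expectations gives $\pi_i(t)\,m_i(t)\ge m_i(t)^+-1/\sqrt N$. Now apply (3). ∎
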